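\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\diag}{\operatorname{diag}}

\title[Measurable conjugacies of linear cocycles]{Measurable conjugacies of linear cocycles over hyperbolic systems: rigidity and its limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Call a H\"older linear cocycle over a subshift of finite type rigid if every measurable conjugacy from it to a H\"older cocycle is H\"older. We prove that in even dimensions the rigid cocycles are exactly those with a single Lyapunov exponent on each periodic orbit, and that this criterion fails in dimension three. For irreducible cocycles we prove that measurable cohomology implies H\"older cohomology under a bunching condition with an optimal constant. The positive results use a regularity theorem for measurable invariant structures which extends Butler's theorem on conformal structures.
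\end{abstract}
\maketitle

\section{Introduction}
Two questions lie behind this paper. Both ask what remains, for matrices, of Liv\v{s}ic's regularity theorem \cite{Liv}. For which H\"older cocycles is every measurable conjugacy to another H\"older cocycle regular? And when a measurable conjugacy is irregular, can it be replaced by a regular one? Butler \cite{Bu} settled the case of the identity cocycle. He deduced it from his main theorem, that measurable invariant conformal structures are H\"older, and he left open whether there is a general theorem.

Let $f:\Sigma\to\Sigma$ be an infinite, transitive, two-sided subshift of finite type. Fix $\tau>0$ and put $\rho(x,y)=e^{-\tau N}$, where $N$ is maximal with $x_n=y_n$ for $|n|<N$. Let $\mu$ be an ergodic, fully supported invariant probability measure with \emph{local product structure}. By this we mean only that on each cylinder $\{x_0=i\}$ it is equivalent to the product of its marginals on the past $(x_n)_{n\le0}$ and the future $(x_n)_{n\ge0}$. In \cite{Bu} the density must also be continuous and positive.

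A cocycle is a map $A:\Sigma\to GL(d,\R)$, with iterates $A^n(x)=A(f^{n-1}x)\cdots A(x)$ and $A^{-n}(x)=A^n(f^{-n}x)^{-1}$. We write $\la_\pm(A,\mu)$ for its extremal Lyapunov exponents and $\Delta(A,\mu)=\la_+-\la_-$ for their difference. The same notation is used with a periodic point $p$ in place of $\mu$. Put $\kappa(g)=\|g\|\|g^{-1}\|$. An $\alpha$-H\"older cocycle is \emph{fiber bunched} if $\kappa(A^n(x))\le ce^{\theta n}$ for some $\theta<\alpha\tau$, all $x$ and all $n\geq0$. A \emph{conjugacy} from $B$ to $A$ is a map $P:\Sigma\to GL(d,\R)$ with
\[
A(x)=P(fx)B(x)P(x)^{-1}.
\]
For measurable $P$ this is required $\mu$-a.e.

\begin{defn}
A H\"older cocycle $B$ is \emph{rigid} if every measurable conjugacy from $B$ to a H\"older cocycle agrees a.e.\ with a H\"older map. The H\"older exponents are not restricted.
\end{defn}

\begin{thm}\label{classification}
For a H\"older cocycle $B:\Sigma\to GL(d,\R)$ consider the conditions
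\begin{enumerate}
\item[(a)] $\Delta(B,p)=0$ for every periodic point $p$;
\item[(b)] $B$ is rigid.
\end{enumerate}
Then \textup{(a)} implies \textup{(b)}. Conversely \textup{(b)} implies \textup{(a)}, unless $B$ has exactly two Lyapunov exponents for $\mu$, one simple and the other of even multiplicity. In particular \textup{(a)} and \textup{(b)} are equivalent for even $d$, and for every $d$ condition \textup{(a)} is equivalent to the rigidity of $B\oplus B$.
\end{thm}

The exception cannot be removed. Let $R_\omega$ be the rotation of $\R^2$ by the angle $\omega$.

\begin{thm}\label{exception}
For $b>1$, the constant cocycle $\diag(b,R_\omega)$ is rigid if and only if $\omega/\pi$ is irrational.
\end{thm}

We do not decide rigidity for all cocycles in the exceptional family, which occurs only in odd dimensions.

Let us compare these statements with earlier work. Sadovskaya \cite{Sad} proved that a measurable conjugacy is H\"older when one cocycle is uniformly quasiconformal and the other is fiber bunched. Butler removed the bunching assumption. Kalinin, Sadovskaya and Wang \cite{KSW} kept it, but weakened quasiconformality to (a). DeWitt \cite[Theorem 2]{DeW} treated, without bunching, cocycles with values in a Zimmer block, that is, a block triangular group with isometric diagonal blocks up to a common constant factor. The implication (a)$\Rightarrow$(b) contains these statements and is close to them. The new content of Theorem \ref{classification} lies mainly in the converse, for which we know only of examples, going back to Pollicott and Walkden \cite{PW}.

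For a constant cocycle $B$, a measurable conjugacy to $A$ is known to be H\"older if $A$ is close to $B$ \cite{KSW}, or if the periodic data are conjugate \cite{KS26}. Theorem \ref{classification} shows that some such assumption is needed already for $\diag(2,1)$. Theorem \ref{exception} shows that for certain matrices with two exponents none is needed.

We turn to the second question, which is Question (2) of \cite{Bu}. An $\alpha$-H\"older cocycle is \emph{irreducible} if it has no nonzero proper $\alpha$-H\"older invariant subbundle. Its \emph{composition factors} are the successive quotients of a maximal flag of such subbundles.

\begin{thm}\label{irreducible}
Let $A$ and $B$ be measurably cohomologous $\alpha$-H\"older cocycles. Suppose that $B$ is fiber bunched and $2\Delta(B,\mu)<\alpha\tau$.
\begin{enumerate}
\item If $B$ is irreducible, then $A$ and $B$ are $\alpha$-H\"older cohomologous.
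\item If $A$ is fiber bunched, then $A$ and $B$ have the same composition factors, up to order and $\alpha$-H\"older cohomology.
\end{enumerate}
Both statements are false in general if $2$ is replaced by a smaller constant.
\end{thm}

Any number of Lyapunov exponents is allowed here. The pinching and twisting cocycles of Bonatti and Viana \cite{BV} are irreducible, so (1) answers Butler's question affirmatively for an open and dense set of cocycles near the identity. The example of \cite{PW} consists of a triangular cocycle and its diagonal part. By (2), a change of extensions of this kind is the only obstruction near the identity.

Our main regularity theorem treats conformal structures and conjugacies at once. Let $G=GL(d,\R)\times GL(d',\R)$, and let $\Gamma\subset G$ be a real algebraic subgroup such that
\begin{equation}\label{control}
\kappa(a)\le c\,\kappa(b)\qquad\text{for all }(a,b)\in\Gamma.
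\end{equation}
A section $\sigma:\Sigma\to G/\Gamma$ is \emph{invariant} under a pair of cocycles $(A,B)$ if $(A(x),B(x))\sigma(x)=\sigma(fx)$ a.e.

\begin{thm}\label{main}
Let $A$ and $B$ be $\alpha$-H\"older cocycles of dimensions $d$ and $d'$. Suppose that $B$ is fiber bunched and $\Delta(B,\mu)=0$. If $(A,B)$ has a measurable invariant section $\sigma:\Sigma\to G/\Gamma$, then $A$ is fiber bunched and $\sigma$ agrees a.e.\ with an $\alpha$-H\"older invariant section.
\end{thm}

The main theorem of \cite{Bu} is the case $B=1$. For fiber bunched $A$, the regularity of invariant conformal structures and subbundles is due to Kalinin and Sadovskaya \cite{KS13}. For coboundaries in Banach spaces see \cite{ZC}. We use Viana's nonuniform holonomies \cite{Via}, and Ledrappier's invariance principle \cite{Led} in the manner of \cite{KS13,DeW}. The idea of attaching well behaved tails to a finite word comes from the support lemma in \cite[Section 4.2]{Bu}. We apply it to arbitrary words, which makes the construction of periodic orbits in that paper unnecessary. The exchange of expanding and contracting directions in Section \ref{swapsec} is reminiscent of the example of Bocker and Viana \cite{BoV}.

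Theorem \ref{main} is proved in Section \ref{mainsec}, Theorem \ref{irreducible} in Section \ref{severalsec}, and Theorems \ref{classification} and \ref{exception} in Sections \ref{conversesec} and \ref{exceptionsec}.

\section{Reduction to Theorem \ref{main}}

\begin{cor}[Butler, for continuous densities]
A measurable invariant conformal structure of an $\alpha$-H\"older cocycle agrees a.e.\ with an $\alpha$-H\"older one.
\end{cor}

\begin{proof}
Take $d'=1$, $B=1$ and $\Gamma=\R^\times O(d)\times\R^\times$.
\end{proof}

\begin{cor}\label{conjugacy}
Let $A,B$ be $\alpha$-H\"older, with $B$ fiber bunched and $\Delta(B,\mu)=0$. Every measurable conjugacy from $B$ to $A$ agrees a.e.\ with an $\alpha$-H\"older one.
\end{cor}

\begin{proof}
Take $d'=d$ and let $\Gamma$ be the diagonal. Then $G/\Gamma$ is $GL(d,\R)$ with the action $P\mapsto aPb^{-1}$.
\end{proof}

If $B$ satisfies (a), then by Theorem \ref{kalinin} below $\Delta(B,\mu)=0$ and $B$ is fiber bunched for each of its H\"older exponents. Corollary \ref{conjugacy} therefore gives (a)$\Rightarrow$(b) in Theorem \ref{classification}.

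Condition \eqref{control} cannot be omitted, even when $\Gamma$ is unipotent. The following identity will be used again later. For $\Lambda>1$ put $D_0=\diag(\Lambda,\Lambda^{-1})$ and
\[
L_t=\begin{pmatrix}1&0\\-\Lambda^{-t}&1\end{pmatrix},\quad
R_t=\begin{pmatrix}\Lambda^{-t}&-1\\1&0\end{pmatrix},\quad
U_t=\begin{pmatrix}1&-\Lambda^{t}\\0&1\end{pmatrix}.
\]
Then
\begin{equation}\label{identity}
L_tD_0^tR_t=U_t .
\end{equation}

\begin{exa}
On $\{0,1\}^\Z$ let $A(x)=D_0$ if $x_0=0$. If $x_0=1$ is preceded by exactly $s$ zeros and followed by exactly $t$ zeros, where $0\le s,t\le\infty$, let $A(x)=R_tL_s$. This cocycle is H\"older. In the frames $L_s^{-1}$, its first return to $\{x_0=1\}$ is $U_t$. Transporting these frames along the runs of zeros conjugates $A$ measurably into the unipotent upper triangular group. No continuous conjugacy does so, because $A(0^\infty)=D_0$.
\end{exa}

This example contradicts Theorem 1 of \cite{DeW} as it is stated in the arXiv version. We use no result of that paper. Its Theorem 2 is a case of Corollary \ref{conjugacy}.

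\section{Definitions and Reductions}

\subsection{Definitions}
The sets $W^s_{loc}(x)$ and $W^u_{loc}(x)$ consist of the points with the same future, respectively the same past, as $x$. If $x_0=y_0$, then $[x,y]$ is the point with the past of $x$ and the future of $y$. Let $\mu^s_i$ and $\mu^u_i$ be the marginals of $\mu|\{x_0=i\}$ on the past and the future. We write $S_n\psi=\sum_{j<n}\psi\circ f^j$. The letter $c$ denotes positive constants which may change from line to line.

\begin{lem}\label{product}
Let $w=w_0\dots w_n$ be an admissible word. In the coordinates \textup{(}past of $x$, future of $f^nx$\textup{)}, the restriction of $\mu$ to $\{x_0\dots x_n=w\}$ is equivalent to $\mu^s_{w_0}\times\mu^u_{w_n}$.
\end{lem}

\begin{proof}
By the product structure at time $0$, the restriction is equivalent to the product of $\mu^s_{w_0}$ with its own second marginal. By the product structure at time $n$, and since the cylinder has positive measure, that marginal is equivalent to $\mu^u_{w_n}$.
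\end{proof}

\begin{lem}[cf.\ \cite{Kal,Bu}]\label{shadow}
Let $C$ be H\"older, and let $p$ be periodic with exponents $\la_i$. If $x_j=p_j$ for $0\le j\le n$, then the singular values of $C^n(x)$ are $e^{n\la_i+o(n)}$, uniformly in $x$.
\end{lem}

\begin{proof}
Passing to exterior powers, it suffices to treat the norm. Let $f^kp=p$, and let $r$ be the spectral radius of $D=C^k(p)$. Apart from boundedly many at each end, the factors $C^k(f^{jk}x)$ are as close to $D$ as we like. In an adapted norm they have norm at most $e^\e r$. They also preserve a cone around the sum of the generalized eigenspaces of maximal modulus, and expand its vectors by at least $e^{-\e}r$.
\end{proof}

The exponents of a H\"older cocycle for any ergodic measure are limits of its exponents on periodic orbits \cite[Theorem 1.4]{Kal}. The uniform growth rate of a continuous subadditive sequence is the supremum of its growth rates over ergodic measures \cite{Sch}. Together these results give the following.

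\begin{thm}\label{kalinin}
If $C$ is H\"older and $\Delta(C,p)\le\theta$ for all periodic $p$, then for each $\e>0$ we have $\kappa(C^n(x))\le c_\e e^{(\theta+\e)n}$ for all $x$ and all $n\ge0$.
\end{thm}

A positive measurable function $K$ is \emph{tempered} if $\log K(f^nx)=o(|n|)$ a.e. By Birkhoff's theorem and recurrence, this holds whenever $\log K\circ f-\log K$ is bounded. In particular $\|P^{\pm1}\|$ is tempered for any measurable conjugacy $P$ between continuous cocycles. So $P$ preserves Lyapunov exponents and Oseledets spaces.

\subsection{Reductions}
Replacing $\tau$ by $\alpha\tau$, we assume that $\alpha=1$. Since $\Sigma$ is totally disconnected, H\"older subbundles and quotient bundles have frames of the same regularity. We may thus regard restrictions and quotients as matrix cocycles. Rigidity is preserved by H\"older conjugacy and by multiplication with a H\"older scalar function, and it passes to direct summands.

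\section{Proof of Main Theorem}\label{mainsec}

\subsection{Holonomy invariance}\label{holsec}
Let $C$ be Lipschitz with $\Delta(C,\mu)<\tau$. Put
\[
\psi_\pm=\tfrac1N\log\|(C^N)^{\pm1}\|,\qquad \psi=\psi_++\psi_-\ge0 .
\]
As $N\to\infty$ we have $\int\psi\,d\mu\to\Delta(C,\mu)$. Fix $N$ with $\int\psi\,d\mu<\tau$. Cutting an orbit into blocks of length $N$, and averaging over the $N$ possible offsets, gives
\begin{equation}\label{psi}
\|C^n(x)^{\pm1}\|\le c\exp S_n\psi_\pm(x).
\end{equation}
The functions
\[
K^+(x)=\sum_{n\ge0}e^{S_n\psi(x)-\tau n},\qquad K^-(x)=\sum_{n\ge0}e^{S_n\psi(f^{-n}x)-\tau n}
\]
are finite a.e. They are tempered, since $K^+=1+e^{\psi-\tau}K^+\circ f$ and similarly for $K^-$. Birkhoff sums of $\psi_\pm$ vary by a bounded amount on a local stable set. Hence, for $y\in W^s_{loc}(x)$, consecutive terms of the sequence $C^n(y)^{-1}C^n(x)$ differ by at most $ce^{S_n\psi(x)-\tau n}\rho(x,y)$. If $K^+(x)<\infty$, the limit $H^s_{xy}$ therefore exists. Reversing time gives $H^u_{xy}$ for $y\in W^u_{loc}(x)$, and
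\begin{equation}\label{hol}
\|H^s_{xy}-I\|\le cK^+(x)\rho(x,y),\qquad \|H^u_{xy}-I\|\le cK^-(x)\rho(x,y).
\end{equation}
The function $K^+$ varies by a bounded factor on a local stable set, and so does $K^-$ on a local unstable set. The holonomies satisfy $H^*_{yz}H^*_{xy}=H^*_{xz}$ and $C(y)H^*_{xy}=H^*_{fx,fy}C(x)$ whenever both sides are defined.

If $C$ is fiber bunched, we can arrange that $\psi<\tau$ everywhere. Then $K^\pm$ are bounded. The holonomies are then H\"older in $(x,y)$, since they are exponentially fast limits of maps whose Lipschitz constants grow at most exponentially.

Holonomies of a pair of cocycles are taken componentwise. A section $\sigma$ is \emph{$s$-invariant} if $H^s_{xy}\sigma(x)=\sigma(y)$ for all $x,y$ in a set of full measure with $y\in W^s_{loc}(x)$. We define $u$-invariance in the same way, and \emph{bi-invariant} means both.

Ledrappier's theorem \cite{Led} says the following. Suppose that a measurable cocycle $\tilde C$ depends only on the future, that $\log\|\tilde C^{\pm1}\|$ is integrable, and that there is only one exponent. Then the conditional measures of any invariant probability measure on the projective bundle which projects to $\mu$ depend only on the future. We need a version without integrability.

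\begin{lem}\label{ledrappier}
Let $\tilde C:\Sigma\to GL(D,\R)$ be measurable and depend only on the future. Suppose that $\frac1n\log\|\tilde C^n(x)^{\pm1}\|\to\pm\la$ a.e. Then every measurable invariant subbundle depends only on the future.
\end{lem}

\begin{proof}
The norms $|v|_x^2=\sum_{n\ge0}e^{-2(\la+1)n}|\tilde C^n(x)v|^2$ depend only on the future. In orthonormal frames for them, obtained by the Gram--Schmidt process, the cocycle becomes a cocycle $\hat C$ with $\|\hat C\|\le e^{\la+1}$. So $\log|\det\hat C|$ is bounded above. Its Birkhoff averages converge in measure to $D\la$, and hence it is integrable. It follows that $\log\|\hat C^{-1}\|$ is integrable too. The only exponent of $\hat C$ is $\la$. Now apply Ledrappier's theorem to Dirac masses in an exterior power.
\end{proof}

Fix one past for each symbol, and let $\bar x\in W^s_{loc}(x)$ be the point with that past. Put $T(x)=H^s_{x\bar x}$. By \eqref{hol}, $\|T^{\pm1}\|$ is tempered. The cocycle
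\[
\tilde C(x)=T(fx)C(x)T(x)^{-1}=H^s_{f\bar x,\overline{fx}}\,C(\bar x)
\]
depends only on the future. A section $\sigma$ is $s$-invariant exactly when $T\sigma$ depends only on the future.

\begin{lem}\label{invariance}
\begin{enumerate}
\item Let $E$ be the top Oseledets space of $C$, and $V$ the sum of the other Oseledets spaces. If $U\subset E$ is a measurable invariant subbundle, then $U$ is $u$-invariant and $U+V$ is $s$-invariant.
\item If $\Delta(A,\mu)=\Delta(B,\mu)=0$ and $\Gamma\subset G$ is any real algebraic subgroup, then every measurable invariant section of $G/\Gamma$ is bi-invariant.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Stable holonomies preserve forward growth rates, because $H^s_{f^nx,f^ny}\to I$. So $V$ is $s$-invariant. Apply Lemma \ref{ledrappier} to the quotient of $\tilde C$ by $TV$, which has the single exponent $\la_+$. This shows that $U+V$ is $s$-invariant. With time reversed, $E$ is $u$-invariant, and the lemma applies to the restriction to $E$.

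(2) By Chevalley's theorem, $\Gamma$ is the stabilizer of a line in a rational representation $\pi$ of $G$. So the section is an invariant line field for $\pi(A,B)$. Decompose $\pi$ into weight spaces for the positive scalars of the two factors. On each weight space, $\pi(\tilde A,\tilde B)$ satisfies the hypothesis of Lemma \ref{ledrappier} for some $\la$. Group the weight spaces according to $\la$. By recurrence and ergodicity, an invariant line field lies in a single group. The lemma gives $s$-invariance, and $u$-invariance follows by symmetry.
\end{proof}

\subsection{Extending $\sigma$}
For a base point $x_*$, and for $x$ with the same zeroth symbol, put
\begin{equation}\label{frame}
g_{x_*}(x)=H^u_{zx}H^s_{x_*z},\qquad z=[x,x_*].
\end{equation}
If $\sigma$ is bi-invariant, then by Fubini's theorem $\sigma(x)=g_{x_*}(x)\sigma(x_*)$ for a.e.\ such pair $(x_*,x)$.

\begin{lem}\label{extension}
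Let $A,B$ be fiber bunched. A measurable, invariant and bi-invariant section with values in a homogeneous space of $G$ agrees a.e.\ with a Lipschitz invariant section.
\end{lem}

\begin{proof}
The formula above gives a continuous version of $\sigma$. By continuity and full support, it is invariant under the cocycle and under all holonomies. Joining $x$ to $y$ through $[x,y]$ and using \eqref{hol} shows that it is Lipschitz.
\end{proof}

\subsection{Bounding periodic exponents}

\begin{prop}\label{bunching}
Suppose that \eqref{control} holds, that $B$ is fiber bunched, and that $\Delta(A,\mu)<\tau$. If $\sigma:\Sigma\to G/\Gamma$ is measurable, invariant and bi-invariant, then $A$ is fiber bunched and $\sigma$ is a.e.\ Lipschitz.
\end{prop}

\begin{proof}
Let $\Omega$ be an $f$-invariant set of full measure on which the three invariance properties hold. For each symbol $i$ choose a compact set $Z_i\subset\Omega\cap\{x_0=i\}$ of positive measure, on which $\sigma$ is continuous and $K^\pm$ are bounded. By \eqref{hol} there is a compact set in $G/\Gamma$ that contains $\sigma(x)$ whenever $x\in\Omega$ shares \emph{either} its past \emph{or} its future with a point of some $Z_i$.

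Let $p$ be periodic and $n\ge1$. By Lemma \ref{product} there is a point $x\in\Omega$ with $x_j=p_j$ for $0\le j\le n$, such that $x$ shares its past with a point of $Z_{p_0}$ and $f^nx$ shares its future with a point of $Z_{p_n}$. Then $\sigma(x)$ and $\sigma(f^nx)$ both lie in our compact set. Hence $(A^n(x),B^n(x))\in Q\Gamma Q^{-1}$ for a compact set $Q\subset G$ independent of $n$. By \eqref{control},
\[
\kappa(A^n(x))\le c\,\kappa(B^n(x))\le ce^{\theta n},
\]
where $\theta<\tau$ depends only on $B$. Lemma \ref{shadow} gives $\Delta(A,p)\le\theta$. So $A$ is fiber bunched by Theorem \ref{kalinin}, and Lemma \ref{extension} applies.
\end{proof}

\subsection{Conclusion}
Assume the hypotheses of Theorem \ref{main}. At the return times to a set of positive measure on which $\sigma$ is bounded, \eqref{control} gives $\kappa(A^n(x))\le c\,\kappa(B^n(x))$. Thus $\Delta(A,\mu)=0$. By Lemma \ref{invariance}(2) the section $\sigma$ is bi-invariant, and Proposition \ref{bunching} finishes the proof. \qed

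\section{Cocycles with Several Exponents}\label{severalsec}

\subsection{Completing a subbundle of the top Oseledets space}

\begin{prop}\label{complete}
Let $C$ be Lipschitz with $2\Delta(C,\mu)<\tau$. Let $U$ be a measurable invariant subbundle of the top Oseledets space $E$. Then there is a measurable, invariant and bi-invariant subbundle $F$ with $F\cap E=U$.
\end{prop}

\begin{proof}
Choose $N$ in Section \ref{holsec} so that $\int\psi\,d\mu<\tau/2$. Let $F(x)$ be the smallest subspace that contains $H^s_{yx}U(y)$ for $\mu^s_{x_0}$-a.e.\ $y\in W^s_{loc}(x)$. It is $s$-invariant. By Fubini's theorem and Lemma \ref{invariance}(1) we have $U\subset F\subset U+V$, so $F\cap E=U$. By Lemma \ref{product}, $f$ maps $W^s_{loc}(x)$ nonsingularly into $W^s_{loc}(fx)$. So $C(x)F(x)\subset F(fx)$. By ergodicity $k=\dim F$ is constant and equality holds. It remains to prove that $F$ is $u$-invariant.

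Fix a symbol $i$, and choose a sequence of pasts independently according to $\mu^s_i$. Almost surely the following holds. For a.e.\ $x$ with $x_0=i$, the space $F(x)$ is spanned by the spaces $H^s_{yx}U(y)$, where $y\in W^s_{loc}(x)$ has one of these pasts. Moreover, on each of the corresponding local unstable sets, $K^-$ is bounded and $U$ is a.e.\ invariant under $H^u$.

We can therefore find $k$ of these pasts, not necessarily distinct, and $H^u$-invariant vector fields $u_1,\dots,u_k$ on their local unstable sets, with the following property. Let $y_j(x)\in W^s_{loc}(x)$ have the $j$-th past, and put
\[
v_j(x)=H^s_{y_j(x),x}\,u_j(y_j(x)).
\]
Then $v_j(x)\in F(x)$ for a.e.\ $x$ with $x_0=i$. On a set $Z$ of positive measure these vectors form a basis of $F(x)$ whose Gram matrix is bounded and has bounded inverse.

Let $z,z'$ be typical points in the same local unstable set. Take a large $n$ with $x=f^{-n}z\in Z$, and put $x'=f^{-n}z'$, $y=y_j(x)$ and $y'=y_j(x')$. Then
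\[
H^u_{x'x}v_j(x')=\Theta v_j(x),\qquad \Theta=H^u_{x'x}H^s_{y'x'}H^u_{yy'}H^s_{xy}.
\]
In particular $C^n(x)\Theta v_j(x)\in H^u_{z'z}F(z')$.

We estimate the loop $\Theta$ at the middle time $m=\lfloor n/2\rfloor$. The matrix $\Theta_m=C^m(x)\Theta C^m(x)^{-1}$ is the same loop of holonomies through $f^mx$, $f^my$, $f^my'$ and $f^mx'$. These points are within $e^{-\tau m}$ of each other. The numbers $K^\pm(f^mx)$ and $K^+(f^mx')$ are $e^{o(n)}$, since $K^\pm$ are tempered along the orbits of $z$ and $z'$. Splitting the series for $K^-(f^my)$ at its $m$-th term gives
\[
K^-(f^my)\le cK^-(f^mx)(1+K^-(y))=e^{o(n)}.
\]
So $\|\Theta_m-I\|\le e^{-\tau n/2+o(n)}$ by \eqref{hol}. Now $C^n(x)(\Theta-I)=C^{n-m}(f^mx)(\Theta_m-I)C^m(x)$, and \eqref{psi} gives
\[
\|C^n(x)^{-1}\|\,\|C^n(x)(\Theta-I)\|\le\exp\big(S_n\psi(f^{-n}z)-\tau n/2+o(n)\big)\longrightarrow0 .
\]
A unit vector of $F(z)$ has the form $\sum t_jC^n(x)v_j(x)$ with $|t_j|\le c\|C^n(x)^{-1}\|$. It is therefore within $o(1)$ of $H^u_{z'z}F(z')$. Letting $n\to\infty$ gives $F(z)=H^u_{z'z}F(z')$.
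\end{proof}

\subsection{Proof of Theorem \ref{irreducible}}
(1) Let $P$ be a measurable conjugacy from $B$ to $A$, and let $E_A,E_B$ be the top Oseledets spaces. The cocycle $A\oplus B$ has the same extremal exponents as $B$, and its top space is $E_A\oplus E_B$. Apply Proposition \ref{complete} to $U=\{(Pv,v):v\in E_B\}$.

The intersection of $F$ with the second summand, and the projection of $F$ to that summand, are invariant and bi-invariant for $B$. By Lemma \ref{extension} and irreducibility, each is zero or everything. The intersection does not contain $E_B$, so it is zero. The projection contains $E_B$, so it is everything. Thus $F$ is the graph of a linear map from a subspace of the first copy of $\R^d$ onto the second. This map must be an isomorphism. Its inverse is a bi-invariant measurable conjugacy from $B$ to $A$, and it is Lipschitz by Proposition \ref{bunching}.

(2) By ergodicity, kernels and images of measurable intertwiners have constant dimension. So the Jordan--H\"older theorem holds for measurable invariant subbundles. Each \emph{measurable} composition factor is a subquotient of a single Oseledets space, and so has a single exponent.

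Let $(A_i)$ and $(B_j)$ be the Lipschitz composition factors of $A$ and $B$. They are fiber bunched, their exponents lie in $[\la_-(B,\mu),\la_+(B,\mu)]$, and the two lists have in total the same measurable composition factors. Choose a measurable factor with the largest exponent. It occurs in some $A_i$ and some $B_j$, necessarily within their top Oseledets spaces. So there are measurable invariant subbundles $U_1'\subsetneq U_1\subset E_{A_i}$ and $U_2'\subsetneq U_2\subset E_{B_j}$, and an intertwining isomorphism $\phi:U_1/U_1'\to U_2/U_2'$.

Apply Proposition \ref{complete} to $A_i\oplus B_j$ and $U=\{(a,b)\in U_1\oplus U_2:\phi[a]=[b]\}$. The bundle $F$ contains neither summand, and has nonzero projection to each. By Lemma \ref{extension} and irreducibility, it is the graph of a bi-invariant conjugacy, which is Lipschitz by the same lemma. Remove $A_i$ and $B_j$ from the lists and repeat.

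Finally we show that the constant is optimal. On the full $2$-shift let $B(x)=B_{x_0}$, where $B_0$ and $B_1$ have no common eigenvector and are very close to $\diag(e^\delta,1)$, with $\tau/2<\delta<\tau$. Then $B$ is fiber bunched, its local holonomies are trivial, and $\Delta(B,\mu)$ is close to $\delta$. A Lipschitz invariant line field is holonomy invariant, as one sees by pulling back its Lipschitz estimate along the orbit. It would therefore depend only on $x_0$, and would give a common eigenvector. So $B$ is irreducible.

On the other hand $B$ has a dominated splitting. Its strong line depends only on the past and its weak line only on the future. The coordinates beyond the $k$-th affect them by $O(e^{-\tau k/2})$. So $B$ is continuously cohomologous to $\diag(e^{\varphi},e^{\varphi'})$, where $\varphi=\sum\varphi_k$, the function $\varphi_k$ depends on $x_{-k},\dots,x_0$, and $\|\varphi_k\|_\infty=O(e^{-\tau k/2})$. The function $\sum\varphi_k\circ f^{\lfloor k/2\rfloor}$ is Lipschitz and differs from $\varphi$ by a continuous coboundary. Treat $\varphi'$ symmetrically. Then $B$ is continuously cohomologous to a diagonal Lipschitz cocycle, and both (1) and (2) fail. Since $\delta$ may be arbitrarily close to $\tau/2$, the proof is complete. \qed

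\section{Construction of Irregular Conjugacies}\label{conversesec}

\subsection{Rigidity excludes exponential cancellation}

\begin{prop}\label{cancellation}
If $B$ is rigid then, uniformly in $x$ and in $m,n\ge0$,
\begin{equation}\label{additive}
\log\|B^{m+n}(x)\|\ge\log\|B^m(x)\|+\log\|B^n(f^mx)\|-o(m+n).
\end{equation}
\end{prop}

\begin{proof}
We start with linear algebra. Let $X,Y\in GL(d,\R)$ and $K>0$, and suppose that
\[
\|N\|\le K\max(\|X^{-1}NX\|,\|YNY^{-1}\|)\quad\text{for all matrices }N.
\]
We claim that $\|X\|\|Y\|\le dK^2\|YX\|$. Write $YXe_i=s_ie_i'$, with orthonormal bases $(e_i)$, $(e'_i)$ and $s_1\ge\dots\ge s_d>0$. Put $a_i=|Xe_i|$ and $b_j=|(X^{-1})^\top e_j|$, so that $a_1b_1\ge1$. The choice $N=Xe_ie_j^\top X^{-1}$ gives $a_ib_j\le K\max(1,s_i/s_j)$. With $j=1$ we get $a_i\le Ka_1$. With $i=1$ we get $|Y^\top e_j'|=s_jb_j\le Ks_1/a_1$. The claim follows.

Suppose that \eqref{additive} fails. By the claim there is $\e>0$ such that, for arbitrarily large $\ell$, there are $x$, $m\le\ell$ and a matrix $N$ for which $N_j(z)=B^j(z)NB^j(z)^{-1}$ satisfies
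\[
\|N_0(x)\|\le e^{-\e\ell},\qquad\|N_\ell(x)\|\le e^{-\e\ell},\qquad\|N_m(x)\|\ge e^{\e\ell}.
\]
Up to a factor $2$, these bounds persist on a cylinder $Z$ that fixes $O(\ell)$ coordinates of $x$.

We shrink $Z$ by fixing $O(\ell)$ further coordinates. First append $2\ell+2$ or more consecutive symbols of a fixed periodic point, followed by a symbol that breaks the periodicity. The defining word then has no period $\le\ell+1$, so $Z,fZ,\dots,f^{\ell+1}Z$ are disjoint. Then append the least likely continuation of length $\ell$. Since there are exponentially many continuations, $\mu(Z)$ becomes exponentially small in $\ell$.

Define $Q(f^jz)=I+N_j(z)$ for $z\in Z$ and $0\le j\le\ell$, and $Q=I$ elsewhere. The map $Q$ is Lipschitz, and it is invertible since each $N_j$ is conjugate to the small matrix $N$. The difference $(Q\circ f)BQ^{-1}-B$ vanishes outside $f^{-1}Z\cup f^\ell Z$. Its supremum norm is $O(e^{-\e\ell})$ and its Lipschitz constant is $e^{O(\ell)}$. So there is a fixed $\beta>0$ such that, as $\ell\to\infty$:
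\begin{itemize}
\item the $\beta$-H\"older norm of $(Q\circ f)BQ^{-1}-B$ tends to $0$;
\item $\mu\{Q\neq I\}$ tends to $0$;
\item the minimum of $\|Q\|$ on the cylinder $Z'=f^mZ$ tends to $\infty$.
\end{itemize}

Choose such maps $Q_1,Q_2,\dots$ inductively. Put $P_i=Q_1\cdots Q_i$ and $A_i=(P_i\circ f)BP_i^{-1}$. Then
\[
A_i-A_{i-1}=(P_{i-1}\circ f)\big((Q_i\circ f)BQ_i^{-1}-B\big)P_{i-1}^{-1}.
\]
Taking $\ell$ large enough at each step, we arrange three things: $A_i$ converges in the $\beta$-H\"older norm to an invertible cocycle $A$; $\|P_i\|\ge i$ on $Z_i'$; and $\mu\{Q_i\ne I\}<2^{-i}\mu(Z_j')$ for all $j<i$. By the Borel--Cantelli lemma, $P_i$ stabilizes a.e.\ to a conjugacy $P$ from $B$ to $A$. We have $P=P_i$ on at least half of $Z_i'$. So $P$ is essentially unbounded, and $B$ is not rigid.
\end{proof}

\subsection{Vanishing of periodic exponents}

\begin{prop}\label{oneexp}
If a H\"older cocycle $B$ satisfies \eqref{additive} and $\Delta(B,\mu)=0$, then $\Delta(B,p)=0$ for all periodic $p$.
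\end{prop}

\begin{proof}
Normalize so that $|\det B|=1$. Then all exponents for $\mu$ vanish, and all norms $\|B^n(x)\|$ are at least $1$.

We use Zimmer's amenable reduction \cite[Theorem 9.2.3]{Zim} with Moore's description of amenable subgroups \cite{Moo}, and pass to the Zariski closure. This gives a real algebraic group $\Gamma\subset GL(d,\R)$ and a measurable invariant section $\sigma$ of $GL(d,\R)/\Gamma$. The identity component $\Gamma^\circ$ has finite index. In a suitable basis it is block upper triangular, with $s$ diagonal blocks that are positive multiples of orthogonal matrices. The logarithms of these multiples define a homomorphism $\chi:\Gamma^\circ\to\R^s$. We give $\R^s$ the maximum norm. By Lemma \ref{invariance}(2), $\sigma$ is bi-invariant.

\smallskip
\emph{Step 1: loops.} Put $\theta=\tau/2$. Take $N$ large and replace $\psi$ by a slightly larger locally constant function, so that $\int\psi\,d\mu<\theta/4$. By the maximal inequality, the set
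\[
Y_0=\{x:S_n\psi(x)\le n\theta\text{ and }S_n\psi(f^{-n}x)\le n\theta\text{ for all }n\ge1\}
\]
has positive measure. On it $K^\pm$ are bounded. Choose a typical $x_*\in Y_0$, and replace $\Gamma$ by the stabilizer of $\sigma(x_*)$, which is a conjugate subgroup. Let $Y$ be the set of points of $Y_0$ that agree with $x_*$ on $[-r,r]$, where $r$ is large and $\psi$ depends only on these coordinates. Then $\mu(Y)>0$, and $Y$ is the product of its set of pasts and its set of futures.

On $Y$ the map $g=g_{x_*}$ of \eqref{frame} satisfies $g=I+O(e^{-\tau r})$ and $\sigma=g\Gamma$ a.e. Extend $g$ measurably to $\Sigma$, keeping $\sigma=g\Gamma$, and put
\[
h(x,n)=g(f^nx)^{-1}B^n(x)g(x)\in\Gamma .
\]
For a word $w$ of length $n\geq1$, let $Y_w$ be the set of $x\in Y\cap f^{-n}Y$ with $x_0\dots x_{n-1}=w$. Call $w$ a \emph{loop} if $Y_w\ne\emptyset$. The inequalities that define $Y_0$ are preserved under concatenation. So for a loop $w$, the set $Y_w$ consists of all sequences made of a past from $Y$, the word $w$, and a future from $Y$. Hence concatenations of loops are loops, and $\mu(Y_w)>0$ by Lemma \ref{product}.

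For $x,y\in Y_w$ and $z=[x,y]$ we have
\[
B^n(y)=H^s_{f^nz,f^ny}H^u_{f^nx,f^nz}\,B^n(x)\,H^u_{zx}H^s_{yz}.
\]
For a.e.\ pair $(x,y)$ these holonomies preserve $\sigma$, and they are $I+O(e^{-\tau r})$. Let $O=\{\gamma\in\Gamma^\circ:\|\gamma^{\pm1}\|\le2\}$, a neighborhood of $I$ in $\Gamma$. If $r$ is large, it follows that for each loop $w$ there is $h(w)\in\Gamma$ with
\begin{equation}\label{loop}
h(y,n)\in O\,h(w)\,O\qquad\text{for a.e.\ }y\in Y_w .
\end{equation}
Call $w$ \emph{pure} if $h(w)\in\Gamma^\circ$, and then put $\chi(w)=\chi(h(w))$. By \eqref{loop}, classes in $\Gamma/\Gamma^\circ$ multiply under concatenation. Also there is a constant $c_0$ such that, for all pure loops,
\begin{equation}\label{quasi}
\Big|\chi(w_1\cdots w_m)-\sum\chi(w_i)\Big|\le c_0m .
\end{equation}

\emph{Step 2: $\chi$ controls all subwords.} Let $w$ be a pure loop of length $n$, and put $a=\log\|h(w)\|$. Take a typical $y\in Y_{w^s}$. By \eqref{additive}, $\log\|B^{sn}(y)\|\ge sa-o(n)$. On the other hand, $h(y,sn)$ is a product of $s$ block triangular matrices from $Oh(w)O$. When this product is expanded into blocks, every term contains a diagonal block. So $\log\|B^{sn}(y)\|\le(s-1)a+|\chi(w)|+O(1)$, and hence $a\le|\chi(w)|+o(n)$. Using \eqref{additive} again, we get for a.e.\ $y\in Y_w$
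\begin{equation}\label{subword}
\log\|B^j(f^iy)\|\le|\chi(w)|+o(n),\qquad0\le i\le i+j\le n .
\end{equation}
The error term does not depend on $w$.

\smallskip
\emph{Step 3: $\chi$ is bounded on pure loops.} Fix a pure loop $w$ and a typical $x\in Y_w$. Apply Birkhoff's theorem to the finite extension $\Sigma\times\Gamma/\Gamma^\circ$ defined by $h$. It shows that the times $n$ with $f^nx\in Y_w$ and $h(x,n)\in\Gamma^\circ$ have positive density. Select such times $0=n_0<n_1<\cdots$ with gaps larger than the length $|w|$ and with $n_m=O(m)$. Then
\[
x_0\dots x_{n_m-1}=wv_1wv_2\cdots wv_m
\]
for pure loops $v_i$. Since the exponents of $\mu$ vanish, the value of $\chi$ on this loop is $o(m)$.

Now rearrange it into $W=w^mv_1\cdots v_m$. By \eqref{quasi}, $|\chi(W)|\le4c_0m+o(m)$. Since determinants have modulus one, some coordinate of $\chi(w^m)$ is at least $|\chi(w^m)|/d$. So for a.e.\ $y\in Y_W$,
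\[
\log\|B^{m|w|}(y)\|\ge m(|\chi(w)|-c_0)/d-O(1).
\]
Compare this with \eqref{subword} for $W$, and let $m\to\infty$. We obtain $|\chi(w)|\le(4d+1)c_0$.

\smallskip
\emph{Step 4: periodic points.} Let $p$ be periodic, and fix an integer $M>4\|\psi\|_\infty/\theta$. For large $t$, form a point $y$ by concatenating $(x_*)_{(-\infty,Mt]}$, the word $p_0\dots p_t$, and $(x_*)_{[-Mt,\infty)}$, using connecting words of bounded length. Let $n=(2M+1)t+O(1)$ be the position of the zeroth symbol of the second copy of $x_*$. By Birkhoff's theorem at $x_*$,
\[
S_n\psi(y)\le Mt\theta/2+(t+O(1))\|\psi\|_\infty\le(Mt-r)\theta .
\]
Partial sums of length at most $Mt-r$, taken from either end of $[0,n)$, coincide with those of $x_*$. Since $\psi\ge0$, the longer ones are bounded by the displayed total. Hence $y,f^ny\in Y$, and $y_0\dots y_{n-1}$ is a loop. Its power of order $[\Gamma:\Gamma^\circ]$ is a pure loop of length $O(t)$ that contains $p_0\dots p_t$. By Step 3, \eqref{subword} and Lemma \ref{shadow}, we get $t\la_+(B,p)\le o(t)$. As $|\det B|=1$, all exponents of $p$ vanish.
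\end{proof}

\subsection{Changing the exponents of a periodic orbit}\label{swapsec}

\begin{prop}\label{swap}
Let $B=B_1\oplus B_2$, where each $B_i$ is a direct sum of H\"older cocycles satisfying \textup{(a)}, and $\la_-(B_1,\mu)>\la_+(B_2,\mu)$. Let $p$ have least period $k$. Suppose that $B_1^k(p)$ and $B_2^k(p)$ have invariant subspaces of the same dimension $r\ge1$. Then $B$ is measurably cohomologous to a H\"older cocycle $A$ with $\la_+(A,p)>\la_+(B,p)$.
\end{prop}

\begin{proof}
Let $Z=\{x:x_j=p_j\text{ for }0\le j<2k\}$. Return times to $Z$ are at least $k$. Each summand of $B$ is fiber bunched, so $B$ has block diagonal H\"older holonomies. By their equivariance, $g_p(f^kx)^{-1}B^k(x)g_p(x)=B^k(p)$ for $x\in Z$. Conjugating by $g_p$, extended by the identity, we may assume that $B^k$ equals a constant $N=N_1\oplus N_2$ on $Z$.

A matrix is similar to its transpose, so $N_2$ also has an invariant subspace of codimension $r$. Choose bases of the two summands so that $N$ is block upper triangular with blocks of sizes $r,d-2r,r$. The first block lies in the first summand and the last block in the second. Let $N_0$ be the block diagonal part of $N$. Let the matrices of \eqref{identity} act on the first and last blocks, tensored with $I_r$, and as the identity on the middle block. With $D=N_0D_0$, that identity gives
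\[
N^tU_t=L_t'D^tR_t',\qquad L_t'=N^tL_tN^{-t},\quad R_t'=D_0^{-t}(N_0^{-t}N^t)D_0^t\,R_t .
\]
The matrix $N_0^{-t}N^t$ is block unipotent, and conjugation by $D_0^t$ shrinks its off-diagonal blocks by a factor of at least $\Lambda^{t}$. So for large $\Lambda$, the sequences $L_t'$ and $R_t'$ converge exponentially fast to invertible matrices $L'_\infty$ and $R'_\infty$. For large $\Lambda$, the spectral radius of $D$ also exceeds that of $N$.

A \emph{passage} of length $t\le\infty$ is a maximal string of $t$ consecutive points of an $f^k$-orbit in $Z$. For $x\in Z$, put $R(x)=R'_t$ if $x$ is the first point of a passage of length $t$, and $L(x)=L'_t$ if it is the last point. Put $R(x)=I$, respectively $L(x)=I$, otherwise. These maps are H\"older, by the exponential convergence. Define $A=BN^{-1}LDR$ on $Z$, and $A=B$ elsewhere. Then $A^k=LDR$ on $Z$, and in particular $A^k(p)=D$.

Let $U(x)=U_t$ at the first point of a passage of finite length $t$, and $U=I$ elsewhere. Almost every orbit has only finite passages. The cocycles $A$ and $BU$ agree outside passages, and have the same product $N^tU_t$ over the $tk$ steps of each passage. So they are measurably cohomologous.

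Finally, $BU=\left(\begin{smallmatrix}B_1&\Xi\\0&B_2\end{smallmatrix}\right)$. The function $\log^+\|\Xi\|$ is integrable, since distinct passages are disjoint. By the gap between the exponents, the series
\[
q(x)=-\sum_{n\ge0}B_1^{n+1}(x)^{-1}\,\Xi(f^nx)\,B_2^n(x)
\]
converges a.e. It satisfies $B_1q+\Xi=(q\circ f)B_2$. Thus $\left(\begin{smallmatrix}I&q\\0&I\end{smallmatrix}\right)$ is a conjugacy from $B$ to $BU$.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{classification}}
Let $B$ be rigid. If $\Pi$ is the projection onto one Oseledets space along the others, then $I+\Pi$ conjugates $B$ to itself. So $\Pi$ is a.e.\ H\"older. Hence $B$ is H\"older cohomologous to a direct sum of rigid cocycles, each with a single exponent for $\mu$. By Propositions \ref{cancellation} and \ref{oneexp}, each summand satisfies (a). If there is only one summand, we are done.

Otherwise order the summands by decreasing exponent, and take any periodic point. A real matrix of size at least $2$ has an invariant plane, and one of odd size has an invariant line. If we can split the list into two parts, both of dimension at least $2$, then Proposition \ref{swap} applies with $r=2$. If the first and last summands both have odd dimension, it applies with $r=1$. The only case not covered is that of two summands, one of dimension $1$ and one of even dimension. Proposition \ref{swap} contradicts rigidity, since a continuous conjugacy preserves periodic exponents. \qed

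\section{A Rigid Cocycle with Two Exponents}\label{exceptionsec}
We prove Theorem \ref{exception}. Write $R=R_\omega$ and $B=\diag(b,R)$. If $\omega/\pi$ is rational, choose a periodic point whose least period $k$ satisfies $k\omega\in\pi\Z$. This is possible because all large multiples of the period of $\Sigma$ occur as least periods. Proposition \ref{swap} with $r=1$ shows that $B$ is not rigid.

Now let $\omega/\pi$ be irrational, and let $P$ be a measurable conjugacy from $B$ to a Lipschitz cocycle $A$. By Corollary \ref{conjugacy} in dimension one, $\det P$ is a.e.\ continuous. Let $v$ consist of the last two columns of $P$, and $w$ of the last two rows of $P^{-1}$. Then
\begin{equation}\label{block}
A(x)v(x)=v(fx)R,\qquad w(x)A^n(x)^{-1}v(f^nx)=R^{-n}.
\end{equation}
Let $\Omega$ be an invariant set of full measure on which \eqref{block} and the conjugacy equation hold, $\det P$ equals its continuous version, and $\|P^{\pm1}\|$ is tempered. We also require that orbits in $\Omega$ visit a fixed compact set of continuity of $P$ with frequency greater than $2/3$, in both time directions.

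\begin{lem}\label{leaf}
For $x\in\Omega$, the map $v$ is Lipschitz on a neighborhood of $x$ in $W^s_{loc}(x)\cap\Omega$. The map $w$ is Lipschitz on a neighborhood of $x$ in $W^u_{loc}(x)\cap\Omega$.
\end{lem}

\begin{proof}
This is a version of Liv\v{s}ic's classical argument. Fix $0<\e<\tau/2$. Let $y,y'\in W^s_{loc}(x)\cap\Omega$ be within distance $r$ of $x$. Put $\delta_n=(v(f^ny)-v(f^ny'))R^n$ and
\[
m(y)=\sup_{n\ge0}e^{-\e n}\|v(f^ny)\|,\qquad M(y,y')=\sup_{n\ge0}e^{-\e n}\|\delta_n\|.
\]
Both suprema are finite. By \eqref{block}, $\delta_{n+1}=A(f^nx)\delta_n+e_n$, where
\[
e_n=(A(f^ny')-A(f^nx))\delta_n+(A(f^ny)-A(f^ny'))v(f^ny)R^n .
\]
Since $\|B^{-j}\|\le1$ for $j\geq0$, we have $\|A^{j-n}(f^nx)^{-1}\|\le\|P(f^nx)\|\|P(f^jx)^{-1}\|$ for $j\ge n$. There are infinitely many times $j$ at which all three orbits visit the compact set, and along them $P(f^jx)^{-1}\delta_j\to0$. Therefore
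\[
\delta_n=-\sum_{j\ge n}A^{j+1-n}(f^nx)^{-1}e_j .
\]
It follows that $M(y,y')\le c\,(rM(y,y')+\rho(y,y')m(y))$, with $c$ depending only on $x$. For $r\le1/(2c)$ we get $M(y,y')\le2c\rho(y,y')m(y)$. Taking $y=x$ shows that $m\le2m(x)$ on the whole neighborhood. The estimate for $v$ follows. For $w$, transpose and reverse time.
\end{proof}

Let $p$ be periodic, and let $k$ be twice its period. Let $a_1\ge a_2\ge a_3$ be the moduli of the eigenvalues of $D=A^k(p)$. Their product is $b^k$. We claim that $a_2=a_3=1$.

By Lemma \ref{product} we can choose $x\in\Omega$ such that every point obtained by inserting a word between the past and the future of $x$ lies in $\Omega$. Fix a large $J$. Form $x^t$ by concatenating $x_{(-\infty,J]}$, the word $p_0\dots p_{kt-1}$, and $x_{[-J,\infty)}$, using fixed connecting words. Let $n_t=kt+\mathrm{const}$ be the position of the second copy of $x_0$. By Lemma \ref{leaf}, $w(x^t)$ and $v(f^{n_t}x^t)$ converge as $t\to\infty$. Their limits have rank two if $J$ is large. Add a constant first row to the former and a constant first column to the latter. This gives matrices $\Phi_t,\Psi_t$ with invertible limits. By \eqref{block}, the matrix
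\[
N_t=\Phi_tA^{n_t}(x^t)^{-1}\Psi_t
\]
has lower right block $Z=R^{-n_t}$. Also $b^{kt}\det N_t$ has a nonzero limit. The second singular value of $N_t$ is at least $1$, so $a_2\le1$ by Lemma \ref{shadow}. It remains to exclude $a_3<1$.

We use the following observation. If $a_1>a_2$, then $a_1^{-t}N_t^{-1}$ has a nonzero limit. Indeed $D$ is a square, so $a_1$ is an eigenvalue and $(D/a_1)^j$ converges to a nonzero projection. Apart from boundedly many factors, $A^{n_t}(x^t)$ is a product of $t$ factors of the form $D+O(e^{-\tau\min(j,t-j)})$. Divide each by $a_1$, and omit the first $i$ and the last $i$. The errors are summable, so for large $t$ the remaining product differs from the projection by an amount that tends to $0$ as $i\to\infty$. The omitted products are bounded uniformly in $i$, and for fixed $i$ they have invertible limits as $t\to\infty$. This proves the observation. In the same way, $a_3^tN_t$ converges if $a_2>a_3$.

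Suppose that $a_3<1$, and put $\gamma=a_2a_3<1$. Then $a_1=b^k/\gamma>1\ge a_2$. Moreover $\gamma^tN_t$ converges. This follows from the observation if $a_2=1$, and from Lemma \ref{shadow}, with limit zero, if $a_2<1$. Write, with a column $\xi$ and a row $\eta$ depending on $t$,
\[
N_t=\begin{pmatrix}\det N_t+\eta Z\xi&\eta Z\\ Z\xi&Z\end{pmatrix}.
\]
Then
\[
N_t^{-1}=\frac1{\det N_t}\begin{pmatrix}1\\-\xi\end{pmatrix}\begin{pmatrix}1&-\eta\end{pmatrix}+\begin{pmatrix}0&0\\0&Z^{-1}\end{pmatrix}.
\]
Since $a_1^{-t}N_t^{-1}$ has a nonzero limit, $\gamma^t\binom1\xi(1\;\;\eta)$ converges to a nonzero matrix of rank one, say $\binom{\xi_0}{\xi'}(\eta_0\;\;\eta')$. Substituting this into the formula for $N_t$ gives
\[
\gamma^tN_t=X\,R^{-n_t}\,Y+o(1),\qquad X=\begin{pmatrix}\eta'\\ \eta_0I\end{pmatrix}\ne0,\quad Y=\begin{pmatrix}\xi'&\xi_0I\end{pmatrix}\ne0 .
\]
The left side converges, and every tail of the sequence $R^{-n_t}$ is dense in $SO(2)$. So $XR'Y$ is the same for all rotations $R'$. Replacing $R'$ by $-R'$ shows that it is zero. But some rotation takes a nonzero column of $Y$ out of the kernel of $X$. This contradiction proves the claim.

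Thus $A$ has the exponents $\log b,0,0$ at every periodic point. DeWitt and Gogolev \cite[Theorem 1.2]{DG} proved that a H\"older cocycle over a transitive subshift of finite type, with the same exponents at all periodic points, has a dominated splitting at each gap between those exponents. We finish as in \cite{KS26}. The dominated splitting of $A$ is H\"older, and it agrees a.e.\ with the Oseledets splitting. In H\"older frames adapted to it, $P$ is the direct sum of measurable conjugacies from $b$ and from $R$ to H\"older cocycles. Both are a.e.\ H\"older by Corollary \ref{conjugacy}. Hence $B$ is rigid. \qed

\end{document}
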